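# Supersymmetric Yang–Mills Matrix Integrals on Orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $\mathbb Z_m$ orbifold of the four-dimensional supersymmetric Yang–Mills matrix model has gauge algebra $\mathfrak g_0$ and matter $\mathfrak g_1$, where $\mathfrak g=\bigoplus\mathfrak g_k$ is a cyclically graded Lie algebra. We compute its localized partition function for every semisimple $\mathfrak g$, every grading and every generic Jeffrey–Kirwan covector. The answer is a sum over distinguished nilpotent orbits in $\mathfrak g_1$, and each multiplicity is an Euler characteristic. Averaged over the covector, the multiplicity becomes a product over $\mathfrak{sl}_2$ spins. For stable gradings the whole sum is the inverse order of a finite group, which gives a mass formula for nilpotent orbits. Eager's conjectured sum of squared residues is the case $m=1$.

## 1 Introduction

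Localization turns a supersymmetric matrix integral into a finite sum of residues. The poles are often degenerate, and the residue at a degenerate pole depends on the contour in a complicated way. Closed formulas are therefore scarce outside unitary gauge groups.

The basic example is four-dimensional $\mathcal N=1$ Yang–Mills theory in zero dimensions. Moore, Nekrasov and Shatashvili treated $SU(N)$ [1], and other groups were studied in [2, 3, 4]. Eager [5] sorted the poles by distinguished nilpotent orbits $\mathcal O$. He conjectured that the multiplicity of each orbit is proportional to its regularized residue, so that
$$\mathcal Z^G=\sum_{\mathcal O}\frac{\widehat{Res}(\mathcal O)^2}{|A(\mathcal O)|}.\tag{1.1}$$

In this paper we solve all cyclic orbifolds of this model. Their gauge groups and matter are Vinberg's $\theta$-representations [6]. These include cyclic quivers, the isotropy representations of all symmetric spaces, and exceptional theories such as $SL(9)$ with a three-form or $Spin(16)$ with a half-spinor. The square in (1.1) turns out to be special to $m=1$. In general there are two different factors, a one-loop determinant and a volume, and the partition function exhibits wall-crossing. We determine it in every chamber. The proof does not use the classification of Lie algebras, gradings or orbits.

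Several ingredients have precedents. For $m=1$ the integrand is the Plancherel density of Heckman and Opdam [7]. Kazhdan and Okounkov [8] explained related residues by equivariant localization and Slodowy slices, and Hegde [9] has recently used localization at distinguished points. For the principal orbit, our volume is the solid angle of the cone of simple roots, found by De Concini and Procesi [10] and rederived by Denham [11]. The identity for Springer characters in Theorem 5.1(i) has the form of a $q\to1$ limit of the relation between formal degrees and elliptic fake degrees proposed by Ciubotaru and Opdam [12]. Our main tool is the equivariant Chern–Schwartz–MacPherson class [13], which Fehér and Rimányi studied for orbits in representations [14].

Section 2 states the results. Section 3 contains two lemmas on root systems, and Section 4 classifies the poles. We compute the multiplicities in Section 5 and treat stable gradings in Section 6. Section 7 works out examples.

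## 2 Localization Computation

Let $\mathfrak g=\bigoplus_{k\in\mathbb Z/m}\mathfrak g_k$ be a graded complex semisimple Lie algebra, and let $\theta$ act on $\mathfrak g_k$ by $e^{2\pi ik/m}$. Let $G$ be the adjoint group and $G_0$ the connected subgroup with Lie algebra $\mathfrak g_0$. Fix a maximal torus $T\subset G_0$, with Lie algebra $\mathfrak t$, rank $r$ and Weyl group $W_0$. We write $\mathfrak t_{\mathbb R}$ for the real span of the cocharacters.

The orbifold combines $\theta$ with a rotation of $A_1+iA_2$ and an R-symmetry. It keeps two supercharges, a vector multiplet of $G_0$ and a chiral multiplet in $\mathfrak g_1$. Projecting the one-loop determinants of [1, 5] gives
$$\mathcal I(u)=\frac{\prod_\alpha\alpha(u)}{\prod_\rho(\rho(u)+\epsilon)},\qquad u\in\mathfrak t.$$
Here $\alpha$ runs over the roots of $\mathfrak g_0$ and $\rho$ over the weights of $\mathfrak g_1$, with multiplicity and including zero. We scale $\epsilon$ to $1$. As in [5], this localized integrand is our starting point, and all the theorems concern it.

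Call $\eta\in\mathfrak t_{\mathbb R}^*$ *generic* if it lies in no proper subspace spanned by weights of $T$ in $\mathfrak g$. The Jeffrey–Kirwan residue $\mathrm{JK}_\eta$ at a pole is the following linear functional [15, 16]. It kills homogeneous terms of degree other than $-r$, and fractions whose denominators do not span $\mathfrak t^*$. For a basis $B$ of singular weights, it sends $1/\prod_B\rho$ to $1/|\det B|$ if $\eta\in\mathrm{Cone}(B)$, and to zero otherwise. Determinants refer to the character lattice of $T$.

For a $W_0$-invariant polynomial $Q$, set
$$\mathcal Z_\eta[Q]=\frac1{|W_0|}\sum_{\text{poles}}\mathrm{JK}_\eta(Q\,\mathcal I).$$
The polynomial $Q$ accounts for operator insertions or additional Fermi multiplets. We omit it when $Q=1$.

This prescription agrees with the contour of [1]:
$$\mathcal Z_\eta=\lim_{s\downarrow0}\frac1{|W_0|}\int_{\mathfrak t_{\mathbb R}}\mathcal I(iv)\,e^{is\eta(v)}\frac{dv}{(2\pi)^r}.\tag{2.1}$$
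The integral is a distributional Fourier transform, and $dv$ gives the cocharacter lattice covolume one. To see (2.1), expand $\mathcal I$ in partial fractions. Terms with non-spanning denominators have transforms supported on hyperplanes that avoid $\eta$. The term $\prod_B(\rho+1)^{-k_\rho}$ has transform $|\det B|^{-1}\prod\xi_\rho^{k_\rho-1}e^{-\xi_\rho}/(k_\rho-1)!$ on $\mathrm{Cone}(B)$, where the $\xi_\rho$ are coordinates in the basis $B$. As $\xi\to0$, only terms with all $k_\rho=1$ survive.

For $m>1$ the result can depend on $\eta$. We define $\mathcal Z[Q]$ to be the average of $\mathcal Z_\eta[Q]$ over the unit sphere of the Killing form. This is the weighting produced by a Gaussian D-term at zero Fayet–Iliopoulos parameter, as Corollary 5.2 shows at each pole.

A nilpotent $e\in\mathfrak g_1$ lies in a standard triple $(e,h,f)$ with $h\in\mathfrak t$, after conjugation, and $f\in\mathfrak g_{-1}$. Its $G_0$-orbit $\mathcal O$ is *distinguished* if $A(\mathcal O)=Z_{G_0}(e,h,f)$ is finite. Let $n_k(j)$ be the multiplicity of the eigenvalue $j$ of $\frac12\mathrm{ad}\,h$ on the centralizer $\mathfrak g_k^e$. Thus $n_k(j)$ counts multiplets of spin $j$ whose highest vector has degree $k$. For a distinguished orbit $n_0(0)=0$, and we define
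$$R(\mathcal O)=\prod_j\frac{(-j)^{n_0(j)}}{(j+1)^{n_{-1}(j)}},\qquad M(\mathcal O)=\prod_{j=1,2,3,\dots}\Big(\frac j{j+1}\Big)^{n_j(j)}.$$

For $x\in\mathfrak g$, let $\mathrm{Cone}(x)$ be the convex cone generated by the $T$-weights occurring in $x$. For a connected reductive subgroup $H\subset G$ with maximal torus $T$, put
$$Y^H_\eta(x)=\{gT\in H/T:\ \eta\in\mathrm{Cone}(g^{-1}x)\}.$$
We write $\chi$ for the Euler characteristic. A Weyl group element is *elliptic* if it fixes no nonzero vector.

**Theorem 2.1.** *In the following sums, $\mathcal O$ runs over the distinguished nilpotent $G_0$-orbits in $\mathfrak g_1$.*

*(a) For every generic $\eta$,*
$$\mathcal Z_\eta[Q]=\frac1{|W_0|}\sum_{\mathcal O}\chi\big(Y_\eta^{G_0}(e)\big)\,\frac{R(\mathcal O)}{|A(\mathcal O)|}\,Q(-h/2).$$

*(b) The spherical average of $\chi(Y^{G_0}_\eta(e))$ is $|W_0|M(\mathcal O)$. Hence*
$$\boxed{\ \mathcal Z[Q]=\sum_{\mathcal O}\frac{M(\mathcal O)R(\mathcal O)}{|A(\mathcal O)|}\,Q(-h/2).\ }$$

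*(c) If $m=1$, then $\chi(Y^G_\eta(e))=|W_0|M(\mathcal O)$ for every generic $\eta$, and $R(\mathcal O)=(-1)^rM(\mathcal O)$.*

For $m=1$, the number $M(\mathcal O)$ is the $\widehat{Res}(\mathcal O)$ tabulated in [5]. Part (c) therefore gives the conjectured multiplicities and (1.1), with the overall sign $(-1)^r$ absorbed in the measure.

A *Cartan subspace* $\mathfrak c\subset\mathfrak g_1$ is a maximal abelian subspace consisting of semisimple elements. The grading is *stable* if $Z_{G_0}(\mathfrak c)$ is finite. Stable gradings are classified in [17], and they include the involution of every split real form.

**Theorem 2.2.** *For a stable grading, the integral (2.1) converges absolutely at $s=0$. For every generic $\eta$,*
$$\mathcal Z_\eta=\sum_{\mathcal O}\frac{M(\mathcal O)R(\mathcal O)}{|A(\mathcal O)|}=\frac1{|N_{G_0}(\mathfrak c)|}.$$

Table 1 lists some values, which are derived in Section 7.

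**Table 1.** The partition function of some orbifolds.

| $\mathfrak g$ | $\mathfrak g_0$ | $\mathfrak g_1$ | $\mathcal Z$ |
|---|---|---|---|
| $\mathfrak{sl}_{mn}$ | $\mathfrak s(\mathfrak{gl}_n^{\,m})$ | cyclic quiver | $(-1)^{n-1}/(mn^2)$ |
| $\mathfrak{sl}_{2n+1}$ | $\mathfrak s(\mathfrak{gl}_{n+1}\oplus\mathfrak{gl}_n)$ | bifundamental and its dual | $(-1)^n/(2n+1)$ |
| $\mathfrak{sl}_4$ | $\mathfrak{so}_4$ | $\mathbf 9$ | $1/96$ |
| $G_2$ | $\mathfrak{so}_4$ | $(\mathbf 4,\mathbf 2)$ | $1/48$ |
| $F_4$ | $\mathfrak{sp}_6\oplus\mathfrak{sl}_2$ | $(\mathbf{14}',\mathbf 2)$ | $1/18432$ |
| $E_8$ | $\mathfrak{so}_{16}$ | $\mathbf{128}$ | $1/178362777600$ |

## 3 Root Systems

Let $\mathfrak l\subset\mathfrak g$ be a semisimple subalgebra with Cartan subalgebra $\mathfrak t$ and Weyl group $W$. Its root hyperplanes cut $\mathfrak t_{\mathbb R}$ into relatively open simplicial cones, called *faces*. We count $\{0\}$ as a face.

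A face $F$ determines a parabolic subalgebra $\mathfrak p_F=\mathfrak m_F\oplus\mathfrak n_F$. The roots of $\mathfrak m_F$ vanish on $F$, and those of $\mathfrak n_F$ are positive on $F$. The pointwise stabilizer $W_F$ is the Weyl group of $\mathfrak m_F$.

A generic $\eta$ is nonzero on every one-dimensional face. Put $\delta_\eta(F)=(-1)^{\dim F}$ if $\eta<0$ on $\overline F\setminus\{0\}$, and $\delta_\eta(F)=0$ otherwise. Also put
$$a_F=\frac1{|W|}\sum_{w\in W}\delta_\eta(wF).$$
In particular $a_{\{0\}}=1$. The next statement is a version of Langlands' combinatorial lemma.

**Lemma 3.1.** *For any set $S$ of roots, the sum of $\delta_\eta(F)$ over the faces on which all of $S$ is nonnegative equals $1$ if $\eta\in\mathrm{Cone}(S)$, and $0$ otherwise.*

*Proof.* The nonzero faces in question triangulate the intersection of the unit sphere with the cone $S^\vee=\{v:\alpha(v)\ge0\text{ for all }\alpha\in S\}$. Those with $\delta_\eta\ne0$ form a subcomplex $\Sigma$, and the sum is $1-\chi(\Sigma)$.

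In each simplex, shrink the coordinates of the vertices where $\eta>0$. This is a deformation retraction of the spherical section of $S^\vee\cap\{\eta<0\}$ onto $\Sigma$. That section is convex and lies in an open hemisphere, so it is contractible or empty. It is empty exactly when $\eta\ge0$ on $S^\vee$, that is, when $\eta\in\mathrm{Cone}(S)$. ∎

**Lemma 3.2.** *For any virtual representation $E$ of $W$,*
$$\sum_F\delta_\eta(F)\,|W_F|\dim E^{W_F}=\sum_{w\ \mathrm{elliptic}}\mathrm{tr}(w|E).$$

*Proof.* The left side is $\sum_w\mathrm{tr}(w|E)\sum_{F\subset\mathrm{Fix}(w)}\delta_\eta(F)$. The space $\mathrm{Fix}(w)$ is an intersection of root hyperplanes. Apply Lemma 3.1 to the set of all roots vanishing on it. The inner sum is $1$ if these roots span $\mathfrak t^*$, and $0$ otherwise. ∎

## 4 Nilpotent Orbits

We use two results of Vinberg on graded reductive Lie algebras [6, 18].

* A nilpotent element of degree $1$ belongs to a standard triple with $h$ of degree $0$ and $f$ of degree $-1$. This triple is unique up to conjugation by the centralizer of $e$ in the degree zero group.
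* For a $\mathbb Z$-grading, the degree zero group has finitely many orbits in degree one. In particular it has an open orbit.

### 4.1 Classification of Poles

A residue can only occur at a point $u=-\lambda$ for which the weights of $\mathfrak g_1$ with $\rho(\lambda)=1$ span $\mathfrak t^*$. For such a point define, following Vinberg's construction of carrier algebras,
$$\mathfrak l=\bigoplus_{k\in\mathbb Z}\mathfrak l_k,\qquad\mathfrak l_k=\{y\in\mathfrak g_{k\bmod m}:[\lambda,y]=ky\}.$$
This is the fixed algebra of the semisimple automorphism $\theta\exp(-2\pi i\,\mathrm{ad}\lambda/m)$, so it is reductive. The centralizer of $\mathfrak t$ in $\mathfrak l$ lies in $\mathfrak l_0\subset\mathfrak g_0$, so $\mathfrak t$ is a Cartan subalgebra of $\mathfrak l$. The roots of $\mathfrak l$ span $\mathfrak t^*$, so $\mathfrak l$ is semisimple.

Let $L\supset L_0$ be the connected subgroups of $G$ with Lie algebras $\mathfrak l\supset\mathfrak l_0$. Denote their Weyl groups by $W$ and $W_{L_0}$. The group $L_0$ is the centralizer of $\lambda$ both in $L$ and in $G_0$. Let $\Phi_k$ be the set of roots in $\mathfrak l_k$, and put
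$$\omega(v)=\frac{\prod_{\alpha\in\Phi_0}\alpha(v)}{\prod_{\rho\in\Phi_1}\rho(v)}.$$

**Proposition 4.1.** *The residue at $-\lambda$ vanishes unless $\dim\mathfrak l_0=\dim\mathfrak l_1$. The $W_0$-orbits of points with this property correspond bijectively to distinguished orbits $\mathcal O$, by $\lambda=h/2$. In that case $L_0e$ is open in $\mathfrak l_1$, the stabilizer of $e$ in $L_0$ is $A(\mathcal O)$, and the residue is $R(\mathcal O)\,Q(-\lambda)\,\mathrm{JK}_\eta(\omega)$.*

*Proof.* The germ of $\mathcal I(-\lambda+v)$ is $\omega(v)$ times a holomorphic function. Since $L_0$ has an open orbit in $\mathfrak l_1$,
$$\deg\omega=\dim\mathfrak l_0-\dim\mathfrak l_1-r\ge-r.$$
A nonzero residue requires equality.

Suppose that equality holds, and take $e$ in the open orbit. Then $\mathrm{ad}\,e:\mathfrak l_0\to\mathfrak l_1$ is bijective. Complete $e$ to a graded triple in $\mathfrak l$. The element $\lambda-h/2\in\mathfrak l_0$ commutes with $e$, so it is zero. Hence $Z_{G_0}(e,h,f)=Z_{L_0}(e)$, and this group is finite.

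Conversely, let $e$ be distinguished and set $\lambda=h/2$. By $\mathfrak{sl}_2$ theory, $\mathrm{ad}\,e:\mathfrak l_0\to\mathfrak l_1$ is surjective, and its kernel is the Lie algebra of $A(\mathcal O)$. So it is bijective. In particular no nonzero element of $\mathfrak t$ commutes with $e$, so $\Phi_1$ spans. The orbit $\mathcal O$ determines $W_0\lambda$ by the uniqueness of triples. The point $\lambda$ determines $\mathcal O$ through the open orbit.

The value at $v=0$ of the holomorphic factor is the product of the nonzero eigenvalues of $-\mathrm{ad}\lambda$ on $\mathfrak g_0$, divided by the product of the nonzero eigenvalues of $1-\mathrm{ad}\lambda$ on $\mathfrak g_1$. The map $\mathrm{ad}\,e:\mathfrak g_0\to\mathfrak g_1$ intertwines these two operators. Its kernel $\mathfrak g_0^e$ contributes the factors $-j$. Its cokernel is dual to $\mathfrak g_{-1}^e$ and contributes the factors $1/(j+1)$. The product is $R(\mathcal O)$. ∎

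### 4.2 The Carrier Algebra

Fix a distinguished orbit. We record three facts about $\mathfrak l$.

First, the multiplets of $\mathfrak l$ have positive integer spins, and spin $j$ occurs $n_j(j)$ times. There are $\dim\mathfrak l_0\equiv r\pmod 2$ of them. Applying the last paragraph of the proof to $\mathrm{ad}\,e:\mathfrak l\to\mathfrak l$ gives
$$\frac{\prod_{k\ne0}(-k)^{\dim\mathfrak l_k}}{\prod_{k\ne1}(1-k)^{\dim\mathfrak l_k}}=(-1)^rM(\mathcal O).\tag{4.1}$$

Second, each Levi subalgebra $\mathfrak m_F$ is $\mathbb Z$-graded. Its center has dimension $\dim F$, lies in degree zero, and acts trivially on $\mathfrak m_{F,1}$. The existence of an open orbit therefore gives
$$\dim\mathfrak m_{F,0}-\dim\mathfrak m_{F,1}\ge\dim F.\tag{4.2}$$

Third, *every $x\in\mathfrak l_1\setminus L_0e$ is centralized by a nontrivial torus of $L$*. Indeed, complete $x$ to a graded triple with neutral element $h_x$. Then $\lambda-h_x/2$ is semisimple and commutes with $x$. If it were zero, we would have $[\mathfrak l_0,x]=\mathfrak l_1$, and $x$ would lie in the open orbit.

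**Lemma 4.2.** *Let $H$ be $G_0$ or $L$, with Weyl group $W_H$. For $x\in\mathfrak l_1$,*
$$\chi\big(Y^H_\eta(x)\big)=\frac1{|W_{L_0}|}\sum_{w\in W_H}\chi\big(Y^{L_0}_{w\eta}(x)\big).$$

*Proof.* The one-parameter subgroup generated by $h$ rescales $x$, so it acts on $Y^H_\eta(x)$. Passing to fixed points preserves $\chi$. The fixed locus in $H/T$ is the disjoint union of the sets $L_0wT/T$, for $w\in W_{L_0}\backslash W_H$. The part of $Y^H_\eta(x)$ in $L_0wT/T$ is isomorphic to $Y^{L_0}_{w\eta}(x)$. ∎

## 5 Multiplicities

We keep the notation of Section 4, and write $M=M(\mathcal O)$, $A=A(\mathcal O)$ and $V=\mathfrak l_1$. For a nilpotent $x\in\mathfrak l$, let $\mathcal B_x$ be its Springer fibre in the flag variety of $L$. Let $E_x=\sum(-1)^iH^i(\mathcal B_x)$ be the Springer representation of $W$, normalized so that $H^0$ is trivial.

**Theorem 5.1.** *For every generic $\eta$:*

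*(i) $\displaystyle\chi\big(Y^L_\eta(e)\big)=\sum_{w\ \mathrm{elliptic}}\mathrm{tr}(w|E_e)=|W|\,M$.*

*(ii) $\displaystyle\mathrm{JK}_\eta(\omega)=\chi\big(Y^{L_0}_\eta(e)\big)/|A|$.*

### 5.1 Geometric Input

The proof uses four known results.

**(BM)** Let $\mathcal P^+_F(x)$ and $\mathcal P^-_F(x)$ be the sets of $gP_F\in L/P_F$ with $g^{-1}x\in\mathfrak p_F$ and $g^{-1}x\in\mathfrak n_F$, respectively. For nilpotent $x$, Borho and MacPherson [19] show that
$$\chi(\mathcal P^+_F(x))=\dim E_x^{W_F},\qquad\chi(\mathcal P^-_F(x))=\dim(E_x\otimes\mathrm{sgn})^{W_F}.$$

**(CSM)** Let a torus act linearly on $U$. Ohmoto [13] constructs a linear map $\psi\mapsto c(\psi)$ from invariant constructible functions on $U$ to the equivariant cohomology of $U$, a polynomial ring. If $X$ is smooth and $\pi:X\to U$ is proper and equivariant, then $c(\pi_*1)=\pi_*c(TX)$, where $(\pi_*1)(x)=\chi(\pi^{-1}x)$. The constant term of $c(\psi)$ is the generic value of $\psi$.

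**(JK)** Let $V^\eta=\{x\in V:\eta\in\mathrm{Cone}(x)\}$. The weights $\Phi_1$ lie in an open half-space, so $\mathcal M=[V^\eta/T]$ is a smooth proper toric Deligne–Mumford stack, possibly empty. For every polynomial $p$ on $\mathfrak t$, one has $\int_{\mathcal M}p=\mathrm{JK}_\eta(p/\prod_{\Phi_1}\rho)$ [16, §2].

**(GB)** On a smooth proper Deligne–Mumford stack, the integral of the top Chern class is the orbifold Euler characteristic $\chi^{orb}$. In $\chi^{orb}$ each stratum is weighted by the inverse order of its stabilizer [20].

We apply (CSM) to the maps $\pi:H\times^PU'\to U$, where $P\subset H$ is parabolic and $U'$ is a $P$-stable subspace of an $H$-module $U$. Let $a$ be the equivariant parameter for rescaling $U$. Localization on $H/P$ gives
$$\frac{c(\pi_*1)}{c(1)}=\sum_{w\in W_H/W_P}w\Bigg(\prod_{\alpha\in\mathrm{Lie}H/\mathrm{Lie}P}\frac{1+\alpha}\alpha\prod_{\beta\in U/U'}\frac{\beta+a}{1+\beta+a}\Bigg),\tag{5.1}$$
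with the products taken over weights.

### 5.2 Proof of Theorem 5.1

**Step 1. Two constructible functions.** For $x\in\mathfrak l$ define
$$\psi^\pm(x)=\sum_F\delta_\eta(F)\frac{|W_F|}{|W|}\,\chi(\mathcal P_F^\pm(x)).$$
The fibration $L/T\to L/P_F$ has fibres of Euler characteristic $|W_F|$. Moreover $g^{-1}x\in\mathfrak p_F$ exactly when all weights of $g^{-1}x$ are nonnegative on $F$. Lemma 3.1 and the additivity of $\chi$ give
$$\psi^+(x)=\chi\big(Y^L_\eta(x)\big)/|W|.\tag{5.2}$$

Suppose that a nontrivial torus $S\subset L$ centralizes $x$. It acts on $Y^L_\eta(x)$. At a fixed point $gT$ we would have $g^{-1}Sg\subset T$, so the weights of $g^{-1}x$ would not span $\mathfrak t^*$. This is impossible because $\eta$ is generic. There are no fixed points, and $\psi^+(x)=0$. By Section 4.2,
$$\psi^+|_V=\psi^+(e)\cdot1_{L_0e}.\tag{5.3}$$

The same argument shows that $\psi^+$ vanishes at every non-nilpotent element, since the semisimple part generates a torus centralizing it. The function $\psi^-$ vanishes there by definition. For nilpotent $x$, (BM) and Lemma 3.2 give
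$$\psi^+(x)=\frac1{|W|}\sum_{w\ \mathrm{elliptic}}\mathrm{tr}(w|E_x),\tag{5.4}$$
and the same formula for $\psi^-$ with an extra factor $\mathrm{sgn}(w)$. Elliptic elements have sign $(-1)^r$. Therefore
$$\psi^+=(-1)^r\psi^-\quad\text{on all of }\mathfrak l.$$

**Step 2. An identity of rational functions.** Take Chern classes of this equality, using (5.1) with $U=\mathfrak l$ and $U'=\mathfrak p_F$ or $\mathfrak n_F$. The sums over $W/W_F$ convert the coefficients $\delta_\eta(F)|W_F|/|W|$ into $a_F$. Put
$$\Gamma_F(u)=\prod_{\alpha(F)<0}\frac{(1+\alpha(u))(\alpha(u)+a)}{\alpha(u)(1+\alpha(u)+a)},$$
where $\alpha$ runs over roots of $\mathfrak l$. We obtain
$$\sum_Fa_F\,\Gamma_F(u)=(-1)^r\sum_Fa_F\,\Gamma_F(u)\,\frac{\det_{\mathfrak m_F}(\mathrm{ad}\,u+a)}{\det_{\mathfrak m_F}(1+\mathrm{ad}\,u+a)}.\tag{5.5}$$

Substitute $u=-\lambda+av$ with $v$ generic, and let $a\to0$. A root of degree $k$ takes the value $-k+a\alpha(v)$. Its factor in $\Gamma_F$ tends to $(1+\alpha(v))/\alpha(v)$ if $k=0$, to $\alpha(v)/(1+\alpha(v))$ if $k=1$, and to $1$ otherwise.

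The ratio of determinants vanishes to order $\dim\mathfrak m_{F,0}-\dim\mathfrak m_{F,1}$ in $a$. By (4.2), only $F=\{0\}$ survives on the right. Its limit is evaluated by (4.1). We find
$$\sum_Fa_F\prod_{\substack{\alpha\in\Phi_0\\\alpha(F)<0}}\frac{1+\alpha}\alpha\prod_{\substack{\rho\in\Phi_1\\\rho(F)<0}}\frac\rho{1+\rho}=M\,\frac{\prod_{\Phi_0}(1+\alpha)}{\prod_{\Phi_1}(1+\rho)}.\tag{5.6}$$

**Step 3. The Chern class of the open orbit.** For $x\in V$, combine (5.2) with Lemma 4.2, and apply Lemma 3.1 on $L_0/T$. This gives
$$\psi^+|_V=\sum_Fa_F\,\frac{|W_{L_0}\cap W_F|}{|W_{L_0}|}\,\pi_{F*}1,\qquad\pi_F:X_F=L_0\times^{L_0\cap P_F}(V\cap\mathfrak p_F)\to V.\tag{5.7}$$
Apply (5.1) with $a=0$, and use the $W_{L_0}$-invariance of $a_F$. It shows that the left side of (5.6) is $c(\psi^+|_V)/\prod_{\Phi_1}(1+\rho)$. Hence
$$c(\psi^+|_V)=M\prod_{\alpha\in\Phi_0}(1+\alpha).\tag{5.8}$$
The constant term gives $\psi^+(e)=M$. Together with (5.2) and (5.4), this proves (i).

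**Step 4. Integration over the toric stack.** Each stack $\mathcal X_F=[\pi_F^{-1}(V^\eta)/T]$ is smooth, and it is proper because $\pi_F$ and $\mathcal M$ are. Its total Chern class is induced by $c(TX_F)$, since the adjoint representation of $T$ is trivial. By (GB),
$$\int_{\mathcal M}c(\pi_{F*}1)=\chi^{orb}(\mathcal X_F).$$
The right side is the orbifold Euler characteristic of $\mathcal M$ weighted by the function $\pi_{F*}1$. Summing according to (5.7), and using (5.3), we get
$$\int_{\mathcal M}c(\psi^+|_V)=M\,\chi^{orb}\big[(L_0e\cap V^\eta)/T\big].$$

The map $g\mapsto g^{-1}e$ identifies $A\backslash L_0$ with $L_0e$. The stack on the right is therefore $[A\backslash Y^{L_0}_\eta(e)]$, whose orbifold Euler characteristic is $\chi(Y^{L_0}_\eta(e))/|A|$.

On the left, only the degree $\dim V-r=|\Phi_0|$ contributes. By (5.8) and (JK), the left side is $M\,\mathrm{JK}_\eta(\omega)$. Since $M\neq0$, this proves (ii). ∎

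### 5.3 Proof of Theorem 2.1

The poles attached to $\mathcal O$ are the points $-w^{-1}\lambda$, for $w\in W_{L_0}\backslash W_0$. By Proposition 4.1 and Weyl invariance, their total residue is
$$\frac{R(\mathcal O)\,Q(-\lambda)}{|W_{L_0}|}\sum_{w\in W_0}\mathrm{JK}_{w\eta}(\omega).$$
Theorem 5.1(ii) and Lemma 4.2 for $H=G_0$ now give (a).

Let $\bar\chi$ be the spherical average of $\chi(Y^{L_0}_\eta(e))$. The Killing form of $\mathfrak g$ is invariant under both $W_0$ and $W$. Averaging Lemma 4.2 for $H=L$ and using Theorem 5.1(i), we obtain
$$\bar\chi=|W_{L_0}|\,M.\tag{5.9}$$
Averaging Lemma 4.2 for $H=G_0$ then gives (b).

If $m=1$, distinguished nilpotent elements are even [21, Theorem 8.2.3], so $\mathfrak l=\mathfrak g$. Part (c) follows from Theorem 5.1(i) and (4.1). ∎

### 5.4 The Multiplicity as a Volume

Let $K\subset L_0$ be a maximal compact subgroup containing the compact torus of $T$, with the metric given by the Killing form. Give $V$ an invariant Hermitian metric. The moment map $\mu:V\to\mathfrak k^*$ is defined by $i\mu(x)(y)=\langle yx,x\rangle$. Write $n=\dim_{\mathbb C}V=\dim K$.

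**Corollary 5.2.** *The quartic matrix integral over $V$ converges, and*
$$\frac{(2/\pi)^{n/2}}{\mathrm{Vol}\,K}\int_Ve^{-|\mu(x)|^2/2}\,dx=\frac M{|A|}.$$

*Proof.* Insert $e^{-s|x|^2}$ with $s>0$, and write $e^{-|\mu|^2/2}$ as a Gaussian integral over $\mathfrak k$. Integrate over $x$ and apply the Weyl integration formula. The left side becomes
$$\frac1{|W_{L_0}|}\int_{\mathfrak t_{\mathbb R}}e^{-|v|^2/2}\,\omega(s\lambda+iv)\frac{dv}{(2\pi)^r}.\tag{5.10}$$

We claim that $\omega$ is a linear combination of fractions $1/\prod_B\beta$, with $B$ a basis of roots. Write the factors on the left of (5.6) as $1+1/\alpha$ and $1-1/(1+\rho)$, and expand. The term indexed by a set $S$ of roots has coefficient $\sum a_F$, summed over the faces on which all of $S$ is negative. By inclusion–exclusion and Lemma 3.1, this vanishes unless $S$ spans. Taking the terms of degree $-r$ at large $v$ proves the claim.

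The inverse Laplace transform of $\omega$ is therefore a bounded function, with no singular part on the walls. As in (2.1), it equals $\mathrm{JK}_\xi(\omega)$ at generic $\xi$. So (5.10) is the Gaussian average of $e^{-s\xi(\lambda)}\mathrm{JK}_\xi(\omega)/|W_{L_0}|$. Let $s\downarrow0$, using monotone convergence on $V$. The limit is $M/|A|$ by Theorem 5.1(ii) and (5.9). ∎

## 6 Stable Gradings

We need the following invariant theory, valid for any cyclically graded reductive Lie algebra [6]. All Cartan subspaces are conjugate, of some dimension $d$. With $C=Z_{G_0}(\mathfrak c)$ and $N=N_{G_0}(\mathfrak c)$,
$$\mathbb C[\mathfrak g_1]^{G_0}=\mathbb C[\mathfrak c]^{N/C}.$$
This is a polynomial ring whose degrees $d_1,\dots,d_d$ have product $|N/C|$, and $\mathbb C[\mathfrak g_1]$ is free over it. Every fibre of the quotient map has codimension $d$ and consists of finitely many orbits. In the stable case the generic fibre is $G_0/C$, so $d=\dim\mathfrak g_1-\dim\mathfrak g_0$.

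*Proof of Theorem 2.2.* We first show that
$$D(v)=\frac{\prod_\alpha(1+|\alpha(v)|)}{\prod_\rho(1+|\rho(v)|)}$$
is integrable on $\mathfrak t_{\mathbb R}$.

Let $X\subset\mathfrak t_{\mathbb R}$ be a subspace of dimension $k\ge1$, and let $\mathfrak z$ be its centralizer in $\mathfrak g$. A Cartan subspace of $\mathfrak z_1$ has dimension at most $d-1$. Otherwise it would be a Cartan subspace of $\mathfrak g_1$ with infinite centralizer. Orbits in $\mathfrak z_1$ have dimension at most $\dim\mathfrak z_0-k$, so $\dim\mathfrak z_1-\dim\mathfrak z_0\le d-1-k$. It follows that
$$\#\{\alpha:\alpha|_X\ne0\}-\#\{\rho:\rho|_X\ne0\}=\dim\mathfrak z_1-\dim\mathfrak z_0-d\le-k-1.\tag{6.1}$$

The rest is standard power counting. Divide $\mathfrak t_{\mathbb R}$ into simplicial cones on which no weight changes sign. On such a cone write $v=\sum t_iv_i$, and consider the region $t_1\ge\dots\ge t_r\ge0$. Up to bounded factors, $D=\prod(1+t_i)^{b_i}$ there. Applying (6.1) to the span of $v_1,\dots,v_k$ gives $b_1+\dots+b_k\le-k-1$. Summation by parts then bounds $D$ by a constant times $\prod(1+t_i)^{-1-1/r}$, which is integrable.

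Since $|\mathcal I(iv)|$ is at most a constant times $D(v)$, equation (2.1) becomes
$$\mathcal Z_\eta=\frac1{|W_0|}\int_{\mathfrak t_{\mathbb R}}\mathcal I(iv)\frac{dv}{(2\pi)^r}.\tag{6.2}$$
In particular $\mathcal Z_\eta$ does not depend on $\eta$.

To evaluate (6.2), choose a maximal compact subgroup $K_0\subset G_0$ containing the compact torus. After conjugating $\mathfrak c$, we may assume $C\subset K_0$. For $0<q<1$ consider the measure
$$d\nu_q=\frac{(1-q)^d\,dg}{\det_{\mathfrak g_1}(1-qg^{-1})},$$
where $dg$ is the Haar probability measure on $K_0$.

For an irreducible representation $U$, the module $(U\otimes\mathbb C[\mathfrak g_1])^{G_0}$ is graded and free over the invariants, of rank $\dim U^C$. Molien's formula gives
$$\int\mathrm{tr}_U\,d\nu_q=p_U(q)\prod_i\frac{1-q}{1-q^{d_i}},$$
where $p_U$ is a polynomial with nonnegative coefficients and $p_U(1)=\dim U^C$. This expression is bounded by $\dim U$. As $q\to1$ it tends to $|N|^{-1}\sum_{c\in C}\mathrm{tr}_U(c)$.

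The character coefficients of a smooth class function $\Xi$ decay rapidly, so $\int\Xi\,d\nu_q\to|N|^{-1}\sum_{c\in C}\Xi(c)$. Take $\Xi(1)=1$, with support in a small neighborhood of the identity. The limit is then $1/|N|$.

Now set $q=e^{-\tau}$ and $g=e^{i\tau v}$. The Weyl integration formula gives
$$\int\Xi\,d\nu_q=\frac{(1-q)^d\tau^r}{|W_0|}\int\Xi(e^{i\tau v})\frac{\prod_\alpha(1-e^{-i\tau\alpha(v)})}{\prod_\rho(1-e^{-\tau(1+i\rho(v))})}\frac{dv}{(2\pi)^r},$$
where $\tau v$ ranges over a small neighborhood of zero. The powers of $\tau$ cancel because $d=\dim\mathfrak g_1-\dim\mathfrak g_0$. Including the prefactor $(1-q)^d\tau^r$, the integrand is bounded by a constant times $D(v)$ and tends to $\mathcal I(iv)$. By dominated convergence, the limit is (6.2).

Thus $\mathcal Z_\eta=1/|N|$. Averaging over $\eta$ and applying Theorem 2.1(b) gives the sum over orbits. ∎

## 7 Distinguished Nilpotent Orbit Data

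**Cyclic quivers.** Let $\mathfrak g=\mathfrak{sl}_p$ be graded by a $\mathbb Z/m$-grading of $\mathbb C^p$. A nilpotent element of $\mathfrak g_1$ is distinguished exactly when it has one Jordan block, and then $A=1$. Its centralizer has the basis $e,e^2,\dots,e^{p-1}$, where $e^j$ has spin $j$ and degree $j$. Hence $M=1/p$.

* For the dimension vector $(n,\dots,n)$ there are $m$ such orbits, each with $R=(-1)^{n-1}/p$. So $\mathcal Z=(-1)^{n-1}/(mn^2)$.
* Suppose that $p=mn+k$ with $0<k<m$, and that the dimension vector is that of a single block. There is one orbit, with $R=(-1)^n$, so $\mathcal Z=(-1)^n/p$.
* For every other dimension vector, $\mathcal Z_\eta=0$.

The dimension vector $(2,1)$ illustrates wall-crossing. Here
$$\mathcal I=\frac{-(u_1-u_2)^2}{(1-u_1^2)(1-u_2^2)}.$$
One finds $\mathcal Z_\eta=-\frac12$ in two sectors of angle $2\pi/3$, and $\mathcal Z_\eta=0$ elsewhere. The average is $-\frac13$, as predicted.

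**A degenerate pole.** For the orbit $G_2(a_1)$ with $m=1$, the space $V$ consists of binary cubics. We have $L_0=GL_2$, $A=S_3$ and
$$\omega=\frac{-\alpha^2}{\beta(\beta+\alpha)(\beta+2\alpha)(\beta+3\alpha)}.$$
Iterated residues give $-\frac16,\frac13,-\frac16$ in the three chambers of $\mathrm{Cone}(\Phi_1)$.

On the geometric side, $L_0/T$ is the space of ordered pairs of distinct points of $\mathbb P^1$. In the middle chamber all pairs are allowed, so $\chi=2$. In an outer chamber one of the two points must avoid the three roots of the cubic, so $\chi=-1$. This agrees with Theorem 5.1(ii), and shows that the multiplicities are signed counts.

**Split involutions.** For $G_2$, $F_4$ and $E_8$, the group $C$ is the $2$-torsion subgroup of a maximal torus of $G$, and $N/C$ is the full Weyl group. This gives the last three rows of Table 1. For $\mathfrak{sl}_4$, the group $N$ consists of the signed permutation matrices of determinant one modulo $\pm1$, so $|N|=96$.

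Table 2 checks the mass formula in two cases. The orbit $[4]$ splits into two $G_0$-orbits. The two forms of $G_2(a_1)$ correspond to $\theta=\sigma\exp(\pi i\,\mathrm{ad}\,h/2)$, with $\sigma\in S_3$ equal to the identity or a transposition.

**Table 2.** Distinguished orbits for two split involutions.

| $\mathfrak g$ | Orbit | Spins in $\mathfrak g_0^e$ | Spins in $\mathfrak g_1^e$ | $M$ | $R$ | $A$ |
|---|---|---|---|---|---|---|
| $\mathfrak{sl}_4$ | $[4]$, twice | none | $1,2,3$ | $3/8$ | $1/24$ | $1$ |
| $\mathfrak{sl}_4$ | $[3,1]$ | $1$ | $0,1,1,2$ | $1/4$ | $-1/12$ | $1$ |
| $G_2$ | $G_2$ | none | $1,5$ | $5/12$ | $1/12$ | $1$ |
| $G_2$ | $G_2(a_1)$, $\sigma=1$ | $2$ | $1,1,1$ | $1/12$ | $-1/4$ | $S_3$ |
| $G_2$ | $G_2(a_1)$, $\sigma\ne1$ | $1$ | $1,1,2$ | $1/4$ | $-1/12$ | $\mathbb Z_2$ |

The two sums are
$$\frac1{32}-\frac1{48}=\frac1{96},\qquad\frac5{144}-\frac1{288}-\frac1{96}=\frac1{48}.$$
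Both equal $1/|N|$.

## 8 Conclusions and Further Speculations

The localized partition function of every cyclic orbifold is a finite sum over distinguished nilpotent orbits. Each term is a one-loop factor $R$, computed in $\mathfrak g$, times a volume $M/|A|$, computed in the carrier algebra. For $m=1$ these two algebras coincide, and this is the origin of the square in (1.1).

Theorem 5.1 is local at a pole, so it should also govern the trigonometric and elliptic integrands of one- and two-dimensional theories with the same matter. For stable gradings we expect the trigonometric sum to reproduce $\prod(1-q^{d_i})^{-1}$, which would recover the degrees of the little Weyl group from nilpotent data. We have not proved this.

Orbifolds of the six- and ten-dimensional models need a further idea. Their poles involve commuting nilpotent elements, and the local models are no longer given by a single $\mathbb Z$-grading.
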